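\documentclass[reqno,12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\E{{\mathbb E}}
\def\Z{{\mathbb Z}}
\def\F{{\cal F}}
\def\CC{{\cal C}}
\def\A{{\cal A}}
\def\LL{{\cal L}}
\def\proof{\noindent{\bf Proof. }}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{\sf Collatz heights are constant on intervals of polynomial length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract}
The \emph{height} of a positive integer is the number of steps that the Collatz
iteration takes to bring it to $1$. Tables show long stretches of consecutive
integers with a common height, which were studied by Garner and by Gao. We show
that the longest such stretch has polynomial length: there is $\gamma>0$ such
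that, for all large $N$, some $N^\gamma$ consecutive integers below $N$ all
reach $1$, and in the same number of steps. Every component of the Collatz
graph contains intervals of this length. Hence the $3x+1$ conjecture holds if
and only if $[n,n+n^\gamma]$ contains an integer reaching $1$ for all large $n$.
We treat the orbits as coalescing random walks driven by one sequence of coin
tosses. We prove that $H$ consecutive orbits coalesce within $k$ steps with
probability $\exp\{-\Theta((\log H)^2/k)\}$ when $C\log H\le k\le(\log H)^2$.

\paragraph{Keywords and phrases}
$3x+1$ problem, height, coalescing random walks, large deviations, sufficient
sets

\paragraph{2020 Mathematics Subject Classification} 11B83, 60F10, 60J10

\section{Introduction and results}

\paragraph{The $3x+1$ map}
Put $T(n)=n/2$ for even $n$ and $T(n)=(3n+1)/2$ for odd $n$. Let $J(n,k)$ be the
number of odd terms among $n,T(n),\ldots,T^{k-1}(n)$. If the orbit of a positive
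integer $n$ first visits $1$ at time $k$, then $k$ is the \emph{total stopping
time} of $n$ and $k+J(n,k)$ is its \emph{height}. The height counts the steps
$n\mapsto 3n+1$ and $n\mapsto n/2$ separately. Both quantities are infinite if
the orbit avoids $1$.

Two positive integers lie in the same \emph{component} if their orbits have a
common point. The $3x+1$ conjecture says that there is only one component. The
following identity of Terras and Everett is proved by induction on $k$.

\medskip\noindent{\bf Theorem A} \cite{Te,Ev} {\it For all $k\ge0$ and all
integers, or $2$-adic integers, $u$ and $z$,}
\begin{equation}\label{terras}
J(u+2^kz,k)=J(u,k),\qquad T^k(u+2^kz)=T^k(u)+3^{J(u,k)}z .
\end{equation}

\paragraph{Runs}
A set of integers \emph{coalesces in $k$ steps} if both $T^k$ and $J(\cdot,k)$
are constant on it. By Theorem A, whether $\{n,\ldots,n+H\}$ coalesces in $k$
steps depends only on $n$ modulo $2^k$. Let $p(H,k)$ be the proportion of
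residue classes for which it does. This proportion is nondecreasing in $k$ and
nonincreasing in $H$.

We call $\{n,\ldots,n+H\}$ a \emph{run} if it coalesces in $k$ steps for some
$k$ with $2^k\le n$. No member of a run can visit $1$ before time $k$. All its
members therefore have the same component, the same total stopping time and the
same height.

\paragraph{Main result: runs of polynomial length}
How long can a stretch of integers of equal finite height in $[1,N]$ be? We
answer this up to the constant in the exponent.

\begin{thm}\label{main}
There is an absolute constant $\gamma>0$ with the following property. For every
component $\CC$ and all sufficiently large $N$, the set $\CC\cap[1,N]$ contains
a run $\{n,\ldots,n+H\}$ with $H\ge N^\gamma$. In particular, for all large $N$
there are more than $N^\gamma$ consecutive integers in $[1,N]$ which all reach
$1$ and have the same height.
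\end{thm}

The main ingredient is a two-sided estimate for $p(H,k)$.

\begin{thm}\label{ld}
There is an absolute constant $C_0$ such that the following holds for all
$H\ge1$, with $h=\lfloor\log_2(H+1)\rfloor$. If $k<2h$, then $p(H,k)=0$. If
$k\ge C_0h$, then
\begin{equation}\label{two}
\exp\{-C_0(1+h^2/k)\}\;\le\;p(H,k)\;\le\;\exp\{-h^2/(2k)\}.
\end{equation}
\end{thm}

A set of positive integers is called \emph{sufficient} if it meets every
component \cite{Mo}. By the first assertion of Theorem~\ref{ld}, the runs of
Theorem~\ref{main} have $n\ge4^h\to\infty$. They also have $H\ge n^\gamma$, which
gives the following.

\begin{cor}\label{suff}
A set that meets $[n,n+n^\gamma]$ for all large $n$ is sufficient. In
particular, the $3x+1$ conjecture is true if and only if, for all large $n$,
some integer in $[n,n+n^\gamma]$ reaches $1$.
\end{cor}

\paragraph{Background}
Garner \cite{Ga} explained many coincidences between the heights of $n$ and
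$n+1$ by pairs of parity patterns. Elia and Tucker \cite{ET} showed that his
patterns do not account for all of them. Gao \cite{Gao} found $35654$
consecutive integers of equal height starting at $2^{500}+1$, and conjectured
that $n$ and $n+1$ coalesce for almost all $n$. Much longer stretches have since
been computed \cite{OEIS}. Petojevi\'c and Tamura \cite{PT} recently proved
that, for each fixed $i$, the orbits of $n$ and $n+i$ coalesce for almost all
$n$. Thus there are coalescing intervals of every length. We know of no earlier
bound, polynomial in $H$, for the position of the first one of length $H$, even
without the requirement that it reach $1$. Typical behaviour cannot give such a
bound. By (\ref{two}), a positive proportion of the $n\le N$ can begin a run of
length $H$ only if $\log H=O(\sqrt{\log N})$, so the runs in
Theorem~\ref{main} are large deviation events.

Monks \cite{Mo} proved that every arithmetic progression is sufficient; see also
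\cite{MMMM}. Corollary~\ref{suff} replaces the arithmetic structure by a bound
on the gaps, and allows the gaps to grow like a power.

\vspace{.25cm}
Theorem~\ref{ld} is proved from Theorem A alone. To place a run inside a given
component we also need Tao's fine scale mixing estimate, which we now state. For
a function $f$ on $\Z$ and an integer $a\ge1$, let
\begin{equation}\label{La}
\LL_af(y)=\begin{cases}3\cdot2^{-a}f\big((2^ay-1)/3\big)&\text{if }2^ay\equiv1\pmod3,\\
0&\text{otherwise.}\end{cases}
\end{equation}
If $f$ has period $3^m$, then $\LL_af$ has period $3^{m+1}$, and its mean is
$2^{-a}$ times the mean of $f$. Put $f_0=1$ and
$f_{n+1}=\sum_{a\ge1}\LL_af_n$. By \cite[Lemma 1.12]{Tao}, $3^{-n}f_n$ is the law
of Tao's Syracuse random variable modulo $3^n$. For periodic $f$, let $\|f\|$ be
the mean of $|f|$ over a period.

\medskip\noindent{\bf Theorem B} \cite[Proposition 1.14]{Tao} {\it For every
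$A>0$ there is a constant $C_A$ such that $\|f_n-f_m\|\le C_Am^{-A}$ for all
$1\le m\le n$.}
\medskip

In Subsection~\ref{pair} we bound the merging time of two orbits. This is a form
of the coalescence theorem of \cite{PT} which is uniform in the initial state.
As in the treatment of two paths of a Poisson tree by Ferrari, Fontes and Wu
\cite{FFW}, the tail $t^{-1/2}$ comes from counting the attempts to merge that
are made when the difference of the two walks returns.

Subsection~\ref{many} contains the main step. A single binary digit determines
the next move of all $H+1$ orbits, so they cannot be steered separately. We first
let them evolve freely for $O(\log H)$ steps, after which only
$O(\sqrt{\log H})$ are distinct. We then bias the digits slightly, so that the
highest and the lowest orbit approach each other and collect the others on the
way.

In Subsection~\ref{back} we derive from Theorem B a lower bound for the mass of
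backward orbits. It implies that every component has positive lower logarithmic
density, and we claim no novelty for this. To our recollection, a positive
density theorem based on Theorem B was announced in 2026 by L.~Mazur, in work we
have not been able to consult. Densities of invariant sets are also studied in
\cite{PT}. We prove the form that we need. Subsection~\ref{end} combines the
three estimates.

We have not computed $\gamma$, and the value given by the proof is very small.
The best exponent remains unknown. Note also that the upper bound in
(\ref{two}) concerns coalescence within $k$ steps, and not equality of heights
as such.

\section{Proofs}

\paragraph{Orbits as coalescing walks}
The letter $C$ denotes absolute constants, which may change from line to line,
and $v(\cdot)$ is the $2$-adic valuation. Let $x=\sum_{t\ge0}\omega_t2^t$ be a
random $2$-adic integer whose digits are independent and fair under $\P$. Put
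$\F_t=\sigma(\omega_0,\ldots,\omega_{t-1})$. For an integer $i\ge0$, \emph{walk
$i$} is the sequence $X_i(t)=T^t(x+i)$, and its \emph{level} is
$J_i(t)=J(x+i,t)$. By Theorem A, $J_i(t)$ is $\F_t$-measurable, and the parity
of $X_i(t)$ is $\omega_t$ plus an $\F_t$-measurable bit. By choosing $\omega_t$
we can thus prescribe the parity of any one walk.

By induction,
\begin{equation}\label{G}
X_i(t)=3^{J_i(t)}2^{-t}x+G_i(t),
\end{equation}
where $G_i(0)=i$, and $G_i(t+1)$ equals $G_i(t)/2$ if $X_i(t)$ is even and
$(3G_i(t)+1)/2$ if it is odd. So $G_i(t)$ is a nonnegative dyadic rational and is
$\F_t$-measurable. We measure its real size by
\[
V_i(t)=\sqrt{1+G_i(t)} .
\]
Two walks have \emph{merged} at time $t$ if their pairs $(J_i(t),G_i(t))$ agree.
They then agree forever. Thus $p(H,k)$ is the probability that the walks
$0,\ldots,H$ have all merged at time $k$.

A law $\Q$ for the digits is called \emph{nearly fair} if
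$|\Q(\omega_t=1\mid\F_t)-\frac12|\le\frac1{200}$ for all $t$.

\begin{lemma}\label{lyap}
We always have $V_i(t+1)\le\sqrt{3/2}\,V_i(t)$. If $\Q$ is nearly fair, then
\[
\E_\Q[V_i(t+1)\mid\F_t]\le0.97\,V_i(t)+\tfrac12 .
\]
\end{lemma}

\proof An odd step multiplies $V=V_i(t)$ by $\sqrt{3/2}$. An even step replaces it
by $\sqrt{(V^2+1)/2}$, which is at most $V$ and at most $(V+1)/\sqrt2$. Finally,
$0.505\sqrt{3/2}+0.495/\sqrt2<0.97$. \qed

Consider two walks $i,i'$, and let $D=J_{i'}-J_i$. Under $\P$ this is a martingale
with increments in $\{-1,0,1\}$. When $D\ge0$, put
\begin{equation}\label{c}
c=X_{i'}-3^DX_i=G_{i'}-3^DG_i .
\end{equation}
This is both a $2$-adic integer and a dyadic rational, so it is an integer. The
two walks have different parities exactly when $c$ is odd. For $m\ge1$ let
\[
\nu(m)=v(3^m-1),\qquad\theta(m)=2\nu(m)+1 .
\]
Since $\nu(m)=1$ for odd $m$ and $\nu(m)=2+v(m)$ for even $m$, we have
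$\theta(m)\le5+2v(m)$.

\begin{lemma}\label{hold}
Suppose that $D\ge1$, and let $w=\min\{v(c),\nu(D)\}$. If $w=0$, then one value of
the next digit lowers $D$ by $1$ and the other raises it by $1$. If $w\ge1$, then
$D$ does not change and $w$ does not increase, and at least one value of the next
digit lowers $w$ by $1$.
\end{lemma}

\proof If $w=0$, then $c$ is odd and exactly one of the walks is odd. Let
$w\ge1$. The next value of $c$ is $c/2$ if both walks are even, and
$(3c-(3^D-1))/2$ if both are odd. If $v(c)<\nu(D)$, both values have valuation
$v(c)-1$. If $v(c)=\nu(D)$, the first has valuation $\nu(D)-1$. If $v(c)>\nu(D)$,
the second has valuation $\nu(D)-1$. In the last two cases $w$ already has its
largest possible value. \qed

\begin{lemma}\label{force}
For every $K$ there is $t_0$ such that, whenever $|D|\le K$ and
$V_i+V_{i'}\le K$, some choice of the next $t_0$ digits merges the two walks.
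\end{lemma}

\proof By Lemma~\ref{hold} we can bring $D$ to $0$ in a number of steps bounded
in terms of $K$. By Lemma~\ref{lyap}, $|c|$ is then also bounded in terms of $K$.
Exchanging the walks if necessary, we may assume that $c\ge0$. It suffices to lead
from any state $(D,c)=(0,c)$ with $c\ge1$ to a state $(0,c')$ with $0\le c'<c$, in
a number of steps that depends only on $c$.

If $c$ is even, make both walks even; then $c'=c/2$. If $c$ is odd, make walk $i$
even. This leads to $(1,(3c+1)/2)$. Next make both walks even as long as the
second coordinate is even. We arrive at $(1,c'')$, where $c''$ is odd and
$1\le c''\le(3c+1)/2$. Now make walk $i$ odd. This leads to $(0,(c''-1)/2)$, and
$(c''-1)/2<c$. \qed

\subsection{Two orbits: the tail of the merging time}\label{pair}

Fix two walks. Let $D_t$ be the difference of their levels, let
$M_t=V_i(t)+V_{i'}(t)\ge2$, and let $\tau$ be the time at which they merge.

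\begin{lemma}\label{tail}
Let $s$ be a finite stopping time and $k\ge1$. Then
\begin{description}
\item[\ \ \ a)] $\P(\tau>s+k\mid\F_s)\le C(|D_s|+M_s)/\sqrt k$;
\item[\ \ \ b)] $\P(\tau>s+k\mid\F_s)\le C\sqrt{(\log M_s)/k}$ on the event
$\{D_s=0\}$.
\end{description}
\end{lemma}

\proof We condition on $\F_s$ and count time from $s$.

a) Let $\sigma=\min\{\tau,k\}$. Let $Z$ be the number of times $t<\sigma$ with
$D_t=0$, and put $b=|D_0|+\E Z$. By Lemma~\ref{hold}, a stay of $|D_t|$ at
$m\ge1$ has conditional mean length at most $\theta(m)$. Until they hit $0$, the
successive values of $|D_t|$ form a simple random walk. Started from $d$ and
killed at $0$, such a walk visits $m$ at most $2d$ times on average, and it
reaches $[R,\infty)$ with probability at most $d/R$. The first excursion starts
from $|D_0|$. At most $Z$ further excursions leave $0$ before time $\sigma$, and
each of them starts from $1$. Hence
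\begin{equation}\label{green}
\E\,\#\{t<\sigma:|D_t|=m\}\le2b\,\theta(m),\qquad
\P\Big(\max_{t<\sigma}|D_t|\ge R\Big)\le\frac bR .
\end{equation}
We have $\sum_{m<R}\theta(m)\le7R$. Taking $R=\lceil\sqrt k\rceil$ and applying
Markov's inequality to the time spent in $[0,R)$, we get
\begin{equation}\label{tb}
\P(\tau>k)\le\frac bR+\frac{b+14bR}{k}\le\frac{Cb}{\sqrt k}.
\end{equation}

It remains to bound $b$. Put $Y_t=0.98^{|D_t|}M_t$. By Lemma~\ref{lyap},
\[
\E[Y_{t+1}\mid\F_t]\le0.98^{|D_t|-1}(0.97M_t+1)
\le0.995\,Y_t+2\cdot0.98^{|D_t|}\,{\bf1}\{M_t\le400\}.
\]
We sum over $t<\sigma$ and use that $Y_t\ge2$ when $D_t=0$. This gives
\begin{equation}\label{EZ}
2\,\E Z\le\E\sum_{t<\sigma}Y_t\le200M_0+400\,\E\sum_{t<\sigma}0.98^{|D_t|}\,
{\bf1}\{M_t\le400\}.
\end{equation}
Fix $K\ge400$ so large that $800\sum_{m>K}0.98^m\theta(m)\le1$. By (\ref{green}),
the times with $|D_t|>K$ contribute at most $b$ to the right side of (\ref{EZ}).
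After any time with $|D_t|\le K$ and $M_t\le400$, the walks merge within $t_0$
steps with conditional probability at least $2^{-t_0}$, by Lemma~\ref{force}. So
the mean number of such times before $\tau$ is at most $t_02^{t_0}$. Therefore
\[
2\,\E Z\le200M_0+C+|D_0|+\E Z .
\]
As $\E Z\le k$ is finite, it follows that $b\le C(|D_0|+M_0)$. Now (\ref{tb})
gives a).

b) Let $t=\lceil40\log M_0\rceil$. The claim is trivial if $k<2t$. Since
$0.97^{40}<1/e$, Lemma~\ref{lyap} gives $\E M_t\le C$. The martingale property
gives $\E|D_t|\le\sqrt t$. Now apply a) at time $t$, with $k-t\ge k/2$ in place
of $k$. \qed

\subsection{Many orbits: proof of Theorem \ref{ld}}\label{many}

We begin with the upper bound. Among $x,\ldots,x+H$ there is a number congruent
to $0$ and a number congruent to $-1$ modulo $2^h$. Their indices can be chosen
$\F_h$-measurably, and at time $h$ their levels are $0$ and $h$. The difference of
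the levels cannot vanish again before time $2h$, so $p(H,k)=0$ for $k<2h$. For
$k\ge2h$, Azuma's inequality shows that it vanishes at time $k$ with probability
at most $\exp\{-h^2/(2k)\}$.

For the lower bound, divide the walks $0,\ldots,H$ at time $t$ into
\emph{classes} of walks that have merged. Let $r_t$ be the number of classes. Let
$\Sigma_t$ be the sum of the $V_i(t)$, with one term for each class. Let
$W_t\le t$ be the difference between the highest and the lowest level. Put
$t_1=60(h+1)$.

\begin{lemma}\label{few}
If $\Q$ is nearly fair, then $\E_\Q\Sigma_t\le Ct$ for all $t\ge t_1$. Under $\P$
we have $\E r_{2t_1}\le C\sqrt h$.
\end{lemma}

\proof By (\ref{c}), the values $G_i(t)$ of distinct classes on one level differ
by nonzero integers. So each of the $t+1$ levels carries at most $2500$ classes
with $V_i(t)\le50$. Hence $r_t\le2500(t+1)+\Sigma_t/50$. Merging only lowers
$\Sigma$, and so Lemma~\ref{lyap} gives
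\[
\E_\Q[\Sigma_{t+1}\mid\F_t]\le0.97\,\Sigma_t+r_t/2\le0.98\,\Sigma_t+1250(t+1).
\]
Since $\Sigma_0\le2^{3(h+1)/2}$ and $0.98^{60}\,2^{3/2}<1$, the first claim
follows.

List the classes at time $t_1$ in order of level. Then $r_{2t_1}-1$ is at most the
number of neighbouring pairs in this list that have not merged by time $2t_1$. The
level differences of these pairs add up to $W_{t_1}\le t_1$. By
Lemma~\ref{tail}~a),
\[
\E r_{2t_1}\le1+C\,\frac{t_1+2\,\E\Sigma_{t_1}}{\sqrt{t_1}}\le C\sqrt h .
\]
\qed

By the monotonicity of $p$, it is enough to prove the lower bound when $h$ is
large and $C'h\le k\le h^2$, where $C'$ is a large absolute constant. We assume
this from now on.

We say that there is a \emph{tie} if two distinct classes have the same level. By
Lemma~\ref{tail}~b), there is an integer $L\le C\log k$ with the following
property: if there is a tie and $\Sigma_t\le k^3$, then $L$ fair digits lower the
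number of classes with probability at least $1/2$.

Let $0<\delta\le1/200$ and $p_\pm=\frac12\pm\delta$. We define a nearly fair law
$\Q$. The digits are fair before time $2t_1$, and also once a single class
remains. In between, two kinds of periods alternate, beginning with the first.
\begin{itemize}
\item A \emph{pushing period} lasts until there is a tie or a single class, and
may have length zero. At its start we select a lowest and a highest walk. Whenever
their parities differ, the digit that brings their levels closer has probability
$p_+$. At all other times the digit is fair.
\item A \emph{waiting period} consists of $L$ fair digits.
\end{itemize}
Level differences change by at most $1$ at each step. So one walk can overtake
another only after a tie. It follows that the two selected walks remain lowest and
highest throughout a pushing period, and their level difference is $W_t$.

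Let $\zeta$ be the first time $t\ge2t_1$ at which $r_t=1$, $\Sigma_t>k^3$ or $t=k$.

\begin{lemma}\label{time}
There is an absolute constant $C_1$ such that $\E_\Q\zeta\le C_1h/\delta$ for all
$0<\delta\le1/200$.
\end{lemma}

\proof Let $U$ be the number of waiting periods that begin before $\zeta$. Each of
them lowers the number of classes with conditional probability at least $1/2$.
Since $\Q=\P$ on $\F_{2t_1}$, Lemma~\ref{few} gives
\begin{equation}\label{U}
\E_\Q U\le2\,\E r_{2t_1}\le C\sqrt h .
\end{equation}

To bound the time spent pushing, put $g(k+1)=0$, $\varphi(0)=0$, and
\[
g(m)=\frac1{p_+}\sum_{l=m}^k\Big(\frac{p_-}{p_+}\Big)^{l-m}\theta(l),\qquad
\varphi(m)=g(1)+\cdots+g(m),\qquad1\le m\le k .
\]
Then
\begin{equation}\label{poisson}
p_+g(m)-p_-g(m+1)=\theta(m).
\end{equation}
The valuations of $m$ consecutive integers in $[1,k]$ add up to at most
$m+\log_2k$. Also $p_+^{-1}\sum_{l\ge0}(p_-/p_+)^l=1/(2\delta)$. Therefore
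\begin{equation}\label{phi}
g(m)\le\frac{C\log k}{\delta},\qquad\varphi(m)\le\frac{C(m+\log k)}{\delta}.
\end{equation}

During a pushing period, let $w_t$ be the quantity of Lemma~\ref{hold} for the
selected pair. Put
\[
\Psi_t=\varphi(W_t)-2\nu(W_t)+2w_t ,
\]
with $\Psi_t=0$ if $W_t=0$. For $t\le k$ we have
$\varphi(W_t)-C\log k\le\Psi_t\le\varphi(W_t)$. We claim that each step of the
period taken before $\zeta$ satisfies
\begin{equation}\label{drift}
\E_\Q[\Psi_{t+1}\mid\F_t]\le\Psi_t-1 .
\end{equation}
If $w_t\ge1$, the digit is fair and (\ref{drift}) follows from Lemma~\ref{hold}.
If $w_t=0$, then (\ref{poisson}) gives
\[
\E_\Q[\Psi_{t+1}\mid\F_t]\le p_+\varphi(W_t-1)+p_-\varphi(W_t+1)
=\varphi(W_t)-\theta(W_t)=\Psi_t-1 .
\]

Consider a pushing period that begins before $\zeta$, and cut it off at $\zeta$. By
(\ref{drift}) and optional stopping, its conditional mean length is at most
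$C\log k$ plus the conditional mean decrease of $\varphi(W_t)$ during the period.
There are at most $U+1$ such periods. The first begins with $W_t\le2t_1$, and $W_t$
grows by at most $L$ between one period and the next. As $\varphi\ge0$, the
decreases add up to at most $\varphi(2t_1)+UL\max g$. Using (\ref{U}), (\ref{phi})
and $\log k\le2\log h$, we obtain
\begin{align*}
\E_\Q\zeta&\le2t_1+L\,\E_\Q U+\varphi(2t_1)+L(\max g)\,\E_\Q U
+C(\E_\Q U+1)\log k\\
&\le\frac C\delta\big(h+\sqrt h\,(\log h)^2\big)\le\frac{C_1h}{\delta}.
\end{align*}
\qed

We can now finish the proof of Theorem~\ref{ld}. Take $\delta=4C_1h/k$, which is at
most $1/200$ when $C'$ is large. Lemma~\ref{time} gives $\Q(\zeta=k)\le1/4$. By
Lemma~\ref{few},
\[
\Q\big(\Sigma_t>k^3\text{ for some }t\in[2t_1,k]\big)\le C/k\le1/4 .
\]
So the event $E=\{r_k=1\}$ has $\Q(E)\ge1/2$. Each digit contributes at most
$4\delta^2$ to the relative entropy of $\Q$ with respect to $\P$ on $\F_k$. The
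entropy inequality then gives
\[
\Q(E)\log\frac1{\P(E)}\le4\delta^2k+\log2 .
\]
Hence $p(H,k)=\P(E)\ge\frac14\exp\{-128C_1^2h^2/k\}$. \qed

\subsection{Backward orbits: a lower bound for their mass}\label{back}

Let $y$ be a positive odd integer. A \emph{path} of length $n$ from $y$ is a
sequence of positive integers $a_1,\ldots,a_n$ such that all the numbers
\[
y_0=y,\qquad y_i=(2^{a_i}y_{i-1}-1)/3\quad(1\le i\le n)
\]
are integers. They are then positive and odd, and $y_{i-1}$ is the next odd term in
the orbit of $y_i$. Thus the \emph{endpoint} $y_n$ lies in the component of $y$.
Together with $n$, it determines both $y$ and the path. Writing
$l_i=a_1+\cdots+a_i$, we have
\begin{equation}\label{endpoint}
y_n=2^{l_n}3^{-n}(y-F_n),\qquad F_n=\sum_{i=1}^n3^{i-1}2^{-l_i}.
\end{equation}
The \emph{weight} of the path is $3^n2^{-l_n}$. By (\ref{La}),
$\LL_{a_1}\cdots\LL_{a_n}f(y)$ is this weight times $f(y_n)$. It is zero if
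$a_1,\ldots,a_n$ is not a path from $y$.

\begin{lemma}\label{mass}
There are a residue class $\A$ modulo a power of $3$ and constants $n_*,F_*$ with
the following property. For every positive odd $y\in\A$ and every $n\ge n_*$, the
paths of length $n$ from $y$ that satisfy
\begin{equation}\label{good}
|l_n-2n|\le n^{2/3}\qquad\text{and}\qquad F_n\le F_*
\end{equation}
have total weight at least $1/4$.
\end{lemma}

\proof Call a block $(a_1,\ldots,a_b)$ \emph{tame} if
$|a_1+\cdots+a_b-2b|\le b^{3/5}$. Let ${\cal R}_b$ be the sum of the operators
$\LL_{a_1}\cdots\LL_{a_b}$ over all tame blocks of length $b$. The function
$f_{b+m}-{\cal R}_bf_m$ is nonnegative. Its mean is the probability that $b$
independent variables, each equal to $a$ with probability $2^{-a}$, do not form a
tame block. By Bernstein's inequality,
\begin{equation}\label{bern}
\|f_{b+m}-{\cal R}_bf_m\|\le Cb^{-3}.
\end{equation}

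Let $n_0$ be a large integer; the constants $C$ below do not depend on it. Put
$b_j=\lfloor n_j/40\rfloor$ and $n_{j+1}=n_j+b_j$. A path of length $n_j$ is
\emph{regular} if $F_{n_0}\le2n_0$ and its blocks with indices in
$(0,n_0],(n_0,n_1],\ldots,(n_{j-1},n_j]$ are tame.

Take a regular path of length $n_j$, possibly extended by one tame block of length
at most $3b_j$. Let $n$ be the total length. The $n_j$ grow geometrically, so for
$i\in\{n_0,\ldots,n_j,n\}$ we have
\[
|l_i-2i|\le Ci^{3/5}\le i^{2/3}\le i/20 .
\]
Successive indices in this set have ratio at most $43/40$. Hence $l_i\ge1.8\,i$
for all $n_0\le i\le n$. Since $2^{1.8}>3$, it follows that $F_n\le3n_0$. So all
these paths satisfy (\ref{good}) with $F_*=3n_0$.

Let $\mu_j(f)$ be the sum, over the regular paths of length $n_j$ from $y$, of the
weight times $f(y_{n_j})$. We claim that
\begin{equation}\label{flat}
|\mu_j(f)|\le4n_j^2\,\|f\|\qquad\text{if $f$ has period $3^m$ with }m\le n_j/10 .
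\end{equation}
The proof is a count, akin to the separation argument in \cite[Section 6]{Tao}.
Write $n=n_j$ and fix the value $l$ of $l_n$; there are at most $n$ possible values.
By (\ref{endpoint}), the endpoints are distinct integers in an interval of length
$3n_02^l3^{-n}$. So those in one class modulo $3^m$ have total weight at most
\[
3^n2^{-l}\big(3n_02^l3^{-n-m}+1\big)\le(3n_0+1)3^{-m}\le4n\,3^{-m}.
\]
Here we used $l\ge1.95\,n$ and $2^{1.95}>3^{1.1}$. This proves (\ref{flat}).

Put $\kappa_j=\mu_j(f_{b_j})$. Suppose that $b_j\le b\le b+m\le3b_j$. Theorem B
with $A=3$ and (\ref{bern}) give $\|{\cal R}_bf_m-f_{b_j}\|\le Cn_j^{-3}$. By
(\ref{flat}),
\begin{equation}\label{step}
|\mu_j({\cal R}_bf_m)-\kappa_j|\le C/n_j ,
\end{equation}
uniformly in $y$. For $b=b_j$ and $m=b_{j+1}$ the first term is $\kappa_{j+1}$.
Summing over $j$, we get $\kappa_j\ge\kappa_0-C/n_0$ for all $j$.

As a function of $y$, the quantity $\kappa_0$ has period $3^{n_0+b_0}$. Its mean is
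the probability that $n_0$ independent variables as above form a tame block with
$F_{n_0}\le2n_0$. For these variables $F_{n_0}$ has mean $n_0/3$, so the probability
is at least $5/6-Cn_0^{-3}\ge1/2$. Let $\A$ be a class modulo $3^{n_0+b_0}$ on which
$\kappa_0\ge1/2$.

Finally, every $n\ge n_*:=n_1$ can be written as $n_j+b$ with $b_j\le b\le3b_j$.
For $y\in\A$, the paths satisfying (\ref{good}) have total weight at least
$\mu_j({\cal R}_bf_0)$. By (\ref{step}) this is at least $1/2-C/n_0$, which exceeds
$1/4$ when $n_0$ is large. \qed

\subsection{Runs in a given component: proof of Theorem \ref{main}}\label{end}

Theorem~\ref{ld} provides a residue class of starting points of runs. The next
lemma finds a member of this class in any component that is dense in some long
interval.

\begin{lemma}\label{transfer}
For every $\eta\in(0,1)$ there is $R=R(\eta)$ with the following property. Let
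$H\ge2$, and let $I\subset[1,X]$ be an interval containing at least $H^R$ integers.
Suppose that a proportion at least $\eta$ of them lie in a component $\CC$. Then
$\CC\cap[1,H^RX]$ contains a run $\{n,\ldots,n+H\}$.
\end{lemma}

\proof Let $k=\lceil C_0h\rceil$ and $q=3^k$. By Theorem~\ref{ld} there is
$0\le u<2^k$ such that $\{u,\ldots,u+H\}$ coalesces in $k$ steps. Since
$T(m)+1\le\frac32(m+1)$ for $m\ge0$, we have $T^k(u)<q$.

For an integer $m$, define $i(m)\in[q,2q)$ by $m+i(m)\equiv T^k(u)\pmod q$. By
Lemma~\ref{tail}~b) there is an integer $t\le Ck/\eta^2$ such that, for each
$0\le i<2q$, the walks $0$ and $i$ have merged at time $t$ with probability at least
$1-\eta/4$. Call $m$ \emph{bad} if $\{m,m+i(m)\}$ does not coalesce in $t$ steps.
This depends only on $m$ modulo $q2^t$. As $i(m)$ depends only on $m$ modulo $q$, the
Chinese remainder theorem shows that at most a proportion $\eta/4$ of the classes
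are bad.

Choose $R$, depending only on $\eta$, so that $q2^t\le H^R$. Then at most a
proportion $\eta/2$ of the integers in $I$ are bad. Take $m\in\CC\cap I$ that is not
bad. Then $m+i(m)\in\CC$, and
\[
m+i(m)=T^k(u)+3^{J(u,k)}z\qquad\text{for an integer }1\le z\le X+2q .
\]
Put $n=u+2^kz\ge2^k$. By Theorem A, $\{n,\ldots,n+H\}$ coalesces in $k$ steps, and
$T^k(n)=m+i(m)$. So it is a run contained in $\CC$. Lastly,
$n+H\le2^k(X+2q+1)+H\le H^RX$ if $R$ is large enough. \qed

Fix a component $\CC$. We apply Lemma~\ref{transfer} twice. The first application
gives an exponent that depends on $\CC$, and the second removes this dependence.

\medskip
Step 1. Every orbit contains an odd number that is not divisible by $3$, for
instance its second odd term. Let $y_*\in\CC$ be such a number. Since $2$ is a
primitive root modulo every power of $3$, infinitely many of the integers
$(2^ay_*-1)/3$ belong to $\A$. At most one of them lies on a cycle. So there is an
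odd $y\in\CC\cap\A$ which is not periodic.

For large $n$, the endpoints of the paths from $y$ that satisfy (\ref{good}) are at
most $2^ny$. By (\ref{endpoint}) and Lemma~\ref{mass}, their reciprocals add up to at
least $1/(4y)$. Paths of different lengths have different endpoints, because $y$ is
not periodic. Hence there is $\eta=\eta(\CC)\in(0,1)$ such that
\begin{equation}\label{logdens}
\sum_{m\in\CC,\ m\le X}\frac1m\ge2\eta\log X\qquad\text{for all large }X .
\end{equation}

It follows that, for every large integer $X_0$, there is an integer
$X\in[X_0,X_0^{2/\eta}]$ with $\#(\CC\cap[1,X])\ge\eta X$. Otherwise, partial
summation would bound the sum in (\ref{logdens}) up to $X_1=X_0^{2/\eta}$ by
\[
1+\log X_0+\eta\log X_1=1+\tfrac32\eta\log X_1 ,
\]
which is too small. Take $X_0=\lceil H^{R(\eta)}\rceil$ and apply
Lemma~\ref{transfer} to $I=[1,X]$. We obtain $K=K(\CC)$ such that, for all large $H$,
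the set $\CC\cap[1,H^K]$ contains a run of $H+1$ integers.

\medskip
Step 2. Let $n$ be large and $u=\lceil n^{2/3}\rceil$. Then $4^{Ku}\le2^n$. By
Step~1 there is a real interval $I=[z,z+4^u]\subset[1,2^n]$ all of whose integers lie
in $\CC$. For $0\le i\le u$, let $B_i$ be the set of odd $y\in\A$ such that $2^iy$ lies
in the upper half of $I$. Then $B_i\subset\CC$, and $\#B_i\ge c_14^u2^{-i}$ for an
absolute constant $c_1\in(0,1)$.

Consider a path of length $n$ from some $y\in B_i$ which satisfies (\ref{good}), and
put $s=l_n-i$. Then $2n-2u\le s\le2n+u$. Since $2^iF_n\le2^uF_*\le4^u/2$,
(\ref{endpoint}) shows that the endpoint lies in
\[
I_s:=2^s3^{-n}I .
\]
Let $E_s\subset\CC\cap I_s$ be the set of endpoints obtained for a given $s$. An
element of $E_s$ determines $y$ and the path, and hence also $i=l_n-s$. Moreover
$3^n2^{-s}$ is $2^i$ times the weight of the path. So Lemma~\ref{mass} gives
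\[
\sum_s3^n2^{-s}\,\#E_s\ge\sum_{i=0}^u2^i\,\frac{\#B_i}4\ge\frac{c_1}4(u+1)4^u .
\]
There are $3u+1$ values of $s$. For one of them, $\#E_s$ is therefore at least
$c_1/12$ times the length $2^s3^{-n}4^u$ of $I_s$. This length is at least $(4/3)^n$,
and $I_s\subset[1,4^n]$ for large $n$. Thus a proportion at least $\eta_0=c_1/24$ of
the integers in $I_s$ lie in $\CC$, and $\eta_0$ does not depend on $\CC$.

Let $R_0=R(\eta_0)$. Given a large $H$, take the least $n$ with
$(4/3)^n\ge H^{R_0}+1$, and apply Lemma~\ref{transfer} to $I_s$. It yields a run of
$H+1$ integers in
\[
\CC\cap[1,H^{R_0}4^n]\subset[1,H^{K_0}],
\]
where $K_0$ is an absolute constant. Taking $H=\lfloor N^{1/K_0}\rfloor$ proves
Theorem~\ref{main} with $\gamma=1/(2K_0)$. \qed

\end{document}
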